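\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\title{Single Rows of the Haantjes Tensor of Hydrodynamic Vlasov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hydrodynamic chains generated by the Kupershmidt--Manin bracket
and a Hamiltonian density depending on any finite number of moments. We prove
that the components $H^0_{jk}$ of the Haantjes tensor vanish if and only if
either the whole tensor vanishes, or the first one or two equations of the
chain form a closed system. The densities of the second kind are given
explicitly, and they include chains with nonzero Haantjes tensor. This extends
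the three-moment theorem of Gibbons and Raimondo to all orders, and identifies
the nondegeneracy assumption which that theorem needs. For each fixed $i\ge2$
the conditions $H^i_{jk}=0$ are sufficient without exception. Corresponding
results are proved for the second Hamiltonian structure of the Benney chain.
\end{abstract}

\section{Systems of hydrodynamic type}

To a quasilinear system $u_t=V(u)u_x$ one attaches the \emph{Nijenhuis} and
\emph{Haantjes tensors}
\begin{align*}
\mathcal N(X,Y)&=[VX,VY]-V[VX,Y]-V[X,VY]+V^2[X,Y],\\
H(X,Y)&=\mathcal N(VX,VY)-V\mathcal N(VX,Y)-V\mathcal N(X,VY)+V^2\mathcal N(X,Y).
\end{align*}
When there are finitely many components and the characteristic speeds are
distinct, $H=0$ is the criterion for the existence of Riemann invariants
\cite{ha55}. If the system is also Hamiltonian in the sense of Dubrovin and
Novikov \cite{duno83}, it can then be solved by Tsarev's generalized hodograph
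method \cite{ts90}. We shall use two elementary properties of $H$: it is zero
for systems of one or two equations, and it does not change when a function
times the identity is added to $V$.

\subsection{Hydrodynamic chains}

The Kupershmidt--Manin bracket \cite{kuma78} and a density
$h(A^0,\dots,A^{N-1})$ produce the chain
\begin{equation}\label{chain}
A^i_t=\sum_{k=0}^{N-1}\Big((i+k)A^{i+k-1}(h_k)_x+k\,h_kA^{i+k-1}_x\Big),
\qquad i=0,1,\dots,
\end{equation}
where $h_k=\partial h/\partial A^k$. Every component $H^i_{jk}$ is then a
finite sum. We call $H^i=(H^i_{jk})_{j,k\ge0}$ the $i$-th \emph{row} of the
tensor, and $H^0$ the \emph{first row}.

Ferapontov and Marshall \cite{fema} showed that $H=0$ is necessary for a chain
to be integrable by hydrodynamic reductions. For $N=3$ they extracted from
$H^0=0$ ten equations for the third derivatives of $h$, beginning with
\begin{equation}\label{fm}
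h_{222}=\frac{5h_{22}^2}{2h_2},
\end{equation}
and solved them. Gibbons and Raimondo \cite{gr} encoded the whole tensor in one
polynomial, verified that it vanishes by virtue of the ten equations, and
concluded that $H^0=0$ implies $H=0$ when $N=3$. A parallel result for
Kupershmidt's brackets and densities of two moments is due to Ferapontov,
Khusnutdinova, Marshall and Pavlov \cite{fkmp}. These proofs are direct
calculations at a fixed order, and we know of no such result for $N>3$.

To state ours, write the first two equations of (\ref{chain}) as $A^0_t=F_x$
and $A^1_t=\Pi_x$, where
\[
F=\sum_k kA^{k-1}h_k,\qquad \Pi=\sum_k(k+1)A^kh_k-h .
\]
We call $h$ \emph{exceptional} if $F$ depends on $A^0$ alone, or if $F$ and
$\Pi$ both depend on $A^0,A^1$ alone.

\begin{thm}\label{main}
Let $N\ge3$, and let $h(A^0,\dots,A^{N-1})$ be analytic on a connected open
set, with $h_{N-1}\not\equiv0$.
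\begin{itemize}
\item[(a)] $H^0\equiv0$ if and only if $H\equiv0$ or $h$ is exceptional.
\item[(b)] For each fixed $i\ge2$, $H^i\equiv0$ if and only if $H\equiv0$.
\item[(c)] For every $N\ge3$ there is a density with $H^0\equiv H^1\equiv0$ and
$H\not\equiv0$.
\end{itemize}
\end{thm}

\begin{rmk}\label{explicit}
Where $A^0\ne0$, put $v=A^1/A^0$ and
\[
\nu_k=(A^0)^{-k-1}\sum_{j=0}^k\binom kj(-v)^{k-j}A^j,\qquad k\ge2 .
\]
Normalized centred moments of this kind are familiar from Hamiltonian fluid
closures, see e.g.\ \cite{pcmt}. In the coordinates $(A^0,v,\nu)$ we have
$F=\partial_vh$ and $\Pi=(A^0\partial_{A^0}+v\partial_v-1)h$. So the
exceptional densities are, locally,
\[
h=G(A^0,\nu)+v\,G_*(A^0)\qquad\text{and}\qquad h=A^0\Phi(\nu)+G(A^0,A^1),
\]
with arbitrary functions $G,G_*,\Phi$ and $\nu=(\nu_2,\dots,\nu_{N-1})$.
\end{rmk}

\begin{rmk}\label{counter}
Exceptions occur already for $N=3$. The density $h=(A^0A^2-(A^1)^2)^2$ has
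$F=0$ and hence $H^0=0$, but it violates (\ref{fm}), and we shall see that
$H\ne0$. The passage from $H^0=0$ to the ten equations therefore needs an
assumption which is not stated in \cite{gr}. The sufficiency of the ten
equations themselves is not affected. For Kupershmidt's brackets, the cases in
which the first equations decouple were noticed and set aside in \cite{fkmp}.
\end{rmk}

Sections \ref{vlasov} and \ref{tensor} develop the formalism, and
Theorem~\ref{main} is proved in Section~\ref{rows}. In Section~\ref{second} we
turn to the second Hamiltonian structure of the Benney chain, whose Haantjes
conditions were proposed for study in \cite{gr}.

\section{Vlasov formalism and waterbag reductions}\label{vlasov}

In this section we put the formalism of \cite{gi81,gr}, in which
$A^k=\int p^kf\,dp$, into algebraic form. Let
\[
s_0=c,\qquad s_k=kA^{k-1}\ \ (k\ge1),\qquad \av{p^k}=s_k ,
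\]
and extend $\av{\cdot}$ linearly over functions of the moments. The constant
$c$ is zero for the Kupershmidt--Manin bracket, and then
$\av\psi=-\int\psi f_p\,dp$. We keep $c$ arbitrary for use in
Section~\ref{second}, replacing $(i+k)A^{i+k-1}$ by $s_{i+k}$ in
(\ref{chain}) and adding $ch_0$ to $F$.

A 1-form $\sum\psi_kdA^k$ with finitely many terms is identified with the
polynomial $\psi(p)=\sum\psi_kp^k$. Let $\PP$ be the space of these, and
$\PP_k$ the subspace of degree at most $k$. Covariant tensors of rank two and
three are polynomials in $p,q$ and in $p,q,r$. A vector $X$ is a linear
functional on $\PP$. Each $\psi\in\PP$ defines the vector field $\hat\psi$ with
$\hat\psi(\chi)=\av{\psi\chi}$. In particular
\[
D=\hat1=\sum s_k\partial_k,\qquad E=\hat p=\sum s_{k+1}\partial_k,\qquad
F=Dh,\qquad \Pi=Eh-h .
\]
By analyticity we may shrink the domain, and so divide by any function that is
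not identically zero. We set
\[
m=N-2,\qquad \tau=h_{m+1},\qquad y=\tau^{-1/(m+1)},\qquad
\rho=-\frac{h_m}{(m+1)\tau},
\]
changing the sign of $h$ if necessary so that $\tau>0$. Subscripts on
$h,\tau,y,F,\Pi$ denote derivatives with respect to the moments. Further, let
\[
\varphi=\sum h_kp^k,\quad a=\varphi',\quad B(p,q)=\sum h_{jk}p^jq^k,\quad
C(p,q,r)=\sum h_{jkl}p^jq^kr^l ,
\]
so that $a$ has degree $m$. The matrix $V$ of the chain acts on 1-forms by
\begin{equation}\label{L}
L\psi=a\psi+\av{B(p,\cdot)\psi(\cdot)} .
\end{equation}
This operator is symmetric for the form $\av{\psi\chi}$. It maps $\PP_1$ into
$\PP_{m+1}$, and it raises the degree of every $\psi\notin\PP_1$ by exactly
$m$. We write $L_U$ for the operator (\ref{L}) built from a function $U$ in
place of $h$. Then
\begin{equation}\label{low}
L_U1=d(DU),\qquad L_Up=d(EU-U).
\end{equation}
For a vector $X$ we put $w_X(p)=X(B(p,\cdot))$. This is the derivative of
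$\varphi$ along $X$.

For every $h$ the chain has the \emph{waterbag reductions} \cite{pa06}
\[
A^k=\sum_i\frac{\varepsilon_iu_i^{k+1}}{k+1},\qquad
(u_i)_t=\partial_x\varphi(u_i),\qquad \sum_i\varepsilon_i=c,
\]
with finitely many constant weights $\varepsilon_i\ne0$. On them
$\av\psi=\sum\varepsilon_i\psi(u_i)$ and
$X(\psi)=\sum\varepsilon_i\psi(u_i)X^i$. The operator
\[
(VX)^i=a(u_i)X^i+w_X(u_i)
\]
is the Hessian of $h$ for the flat metric $g=\sum\varepsilon_idu_i^2$. The
tensor of third derivatives of $h$ is
\begin{equation}\label{T}
T(X,Y,Z)=C(X,Y,Z)+\cyc\sum_i\varepsilon_iw_Z'(u_i)X^iY^i
+\sum_i\varepsilon_ia'(u_i)X^iY^iZ^i .
\end{equation}

Given $K$, take $K+3$ distinct numbers $u_i$. By the Vandermonde determinant,
nonzero weights can be chosen to give any prescribed values of
$A^0,\dots,A^K$, and the differentials of these moments are independent. Hence
\emph{a tensor identity holds for the chain if it holds on all the reductions}.
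Reductions were used in a similar way in \cite{fkmp}. For example,
differentiating in the flat coordinates $u_i$ gives
\begin{equation}\label{comm}
d(L\,dU)=0\quad\Longleftrightarrow\quad [L,L_U]=0 .
\end{equation}

\section{The Haantjes tensor at arbitrary order}\label{tensor}

We now derive a closed formula for the Haantjes polynomial, determine how it
depends on the moments absent from $h$, and find a differential identity which
it satisfies.

\subsection{The Haantjes polynomial}

Let $L_1,L_2,L_3$ denote $L$ acting on the variables $p,q,r$. Put
$\Delta=(L_1-L_2)(L_1-L_3)(L_2-L_3)$, and let $B'$ be the derivative of $B$
with respect to its first argument.

\begin{prop}\label{Qprop}
We have $H^i_{jk}=\sum_ls_{i+l}Q_{ljk}$, where $Q=\sum Q_{ljk}p^lq^jr^k$ is
\begin{align}\label{Q}
Q=\Delta C&+\cyc(L_1-L_3)(L_2-L_3)\big[B(p,q)\big(B'(q,r)-B'(p,r)\big)\big]
\nonumber\\
&+\cyc(L_2-L_3)\big[a'(p)B(p,q)B(p,r)\big].
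\end{align}
This polynomial is skew in all three variables, and has degree at most $3m+1$
in each.
\end{prop}

\begin{proof}
We work on a reduction. Since $V$ is a Hessian,
\[
g(X,\mathcal N(Y,Z))=T(X,VY,Z)-T(X,Y,VZ).
\]
As $V$ is self-adjoint, it follows that
\begin{equation}\label{DT}
g(X,H(Y,Z))=(\Delta T)(X,Y,Z),
\end{equation}
where each $L_i$ acts as $V$ on the $i$-th argument. The right side is totally
skew.

Now apply $\Delta$ to (\ref{T}). The operator $L_1-L_2$ sends
$\sum\varepsilon_i\chi(u_i)X^iY^i$ to $Y(\chi w_X)-X(\chi w_Y)$. This gives the
second term of (\ref{Q}). For the third, use the identity
\[
\Delta=\cyc(L_2-L_3)(L_2-\alpha)(L_3-\alpha),
\]
valid for any scalar $\alpha$, with $\alpha=a(u_i)$ in the $i$-th summand.
Taking $X=\widehat{p^i}$ in (\ref{DT}) gives the formula for $H^i_{jk}$. The
degree bound is read off from (\ref{Q}).
\end{proof}

\begin{rmk}
Up to sign, $Q$ is the Haantjes polynomial of \cite{gr}. The proof explains the
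absence of $\delta$-function terms observed there: each such term, that is,
each sum over $i$ in (\ref{T}), is turned into a polynomial by the factors of
$\Delta$. The skew-symmetry is known for finite Hamiltonian systems, cf.\
\cite{bo96}.
\end{rmk}

From now on $n$ denotes the degree of $Q$ in each variable. Thus $n\ge2$ if
$Q\ne0$, and $n=-\infty$ if $Q=0$. The row $H^i$ vanishes exactly when the
contraction of $Q$ with $\widehat{p^i}$ does, in any one of its three slots.

\subsection{Dependence on the extra moments}

The coefficients $Q_{ljk}$ involve moments on which $h$ does not depend. These
disappear in a basis adapted to $L$. Put $x_k=p^k$ for $k\le m+1$, and
$x_{k+m}=Lx_k$ for $k\ge2$. Then $\deg x_k=k$, and we can write
\[
Q=\sum_{i,j,k\le n}\bar Q_{ijk}\,x_i(p)x_j(q)x_k(r).
\]

\begin{prop}\label{extra}
(i) The $\bar Q_{ijk}$ do not depend on any $A^l$ with $l\ge m+2$.

(ii) Suppose that $y=\alpha+\beta A^0$ with constants $\alpha,\beta$. Put
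$\gamma=\beta/y$, and define the basis starting from
$x_{m+1}=p^{m+1}-(m+2)\gamma A^{m+1}$ instead of $p^{m+1}$. Then the
$\bar Q_{ijk}$ do not depend on $A^{m+1}$.
\end{prop}

\begin{proof}
Let $\mu$ be the moment in question.

\emph{Reduction to eigenvectors.} In case (i) the $\bar Q_{ijk}$ are universal
rational functions of the moments and of the first three derivatives of $h$,
with powers of $\tau$ as denominators. In case (ii) they are such functions of
the moments, of $y$ and $\beta$, and of the derivatives of $h-\tau A^{m+1}$. So
it is enough to treat generic values of these data.

An eigenvector of $L$ in the complexification of $\PP$ must lie in $\PP_1$. Its
existence is therefore an algebraic condition on the data, and this condition
fails when $B=0$. For generic data, then, $\PP$ is a finitely generated
torsion-free module over $\mathbb C[L]$, hence a free one. Consequently a
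tensor in $\PP^{\otimes3}$ is zero if it vanishes on all triples
$X_1,X_2,X_3$ with $VX_i=\lambda_iX_i$ and distinct $\lambda_i$.

The equation $VX=\lambda X$ reads
\begin{equation}\label{eig}
X((\lambda-a)\psi)=\av{w_X\psi}\qquad\text{for all }\psi .
\end{equation}
Its solutions are obtained by choosing $X(x_0),\dots,X(x_{m+1})$ subject to the
two equations with $\psi=1,p$, and setting $X(x_{k+m})=\lambda X(x_k)$ for
$k\ge2$. We let $\mu$ vary while keeping $\lambda$ and all the $X(x_k)$ fixed.
It suffices to show that $X$ remains an eigenvector, and that
$Q(X_1,X_2,X_3)$ remains constant.

\emph{Eigenvectors persist.} In case (i), $w_X$ and the two equations do not
contain $\mu$. In case (ii) we have $\tau_0=-(m+1)\gamma\tau$, and $X(p^{m+1})$
changes at the rate $(m+2)\gamma X(1)$. The polynomial $a$ does not change, and
neither does $w_X$, because $\tau_{00}+(m+2)\gamma\tau_0=0$. The equation with
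$\psi=1$ is unaffected. Both sides of the equation with $\psi=p$ change at the
rate $(m+2)\tau_0X(1)$.

\emph{The value of $Q$.} Write $w_i=w_{X_i}$ and $\xi_i=w_i/(\lambda_i-a)$, and
let $[\,\cdot\,]_+$ denote the polynomial part at $p=\infty$. Decompose
\[
X_i(\psi)=\av{[\xi_i\psi]_+}+\tilde X_i(\psi).
\]
By (\ref{eig}), $\tilde X_i$ vanishes on the multiples of $\lambda_i-a$. It is
thus determined by its restriction to $\PP_{m-1}$, which involves no $s_k$ with
$k>m$. So $\tilde X_i$ is independent of $\mu$.

By (\ref{Q}), the quotient of $Q(X_1,X_2,X_3)$ by
$\prod_{i<j}(\lambda_i-\lambda_j)$ is
\[
C(X_1,X_2,X_3)+\cyc\frac{X_2(w_1w_3')-X_1(w_2w_3')}{\lambda_1-\lambda_2}
+\cyc\frac{X_1(a'w_2w_3)}{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)} .
\]
Insert the decomposition in the two sums. The terms containing the $\tilde X_i$
are independent of $\mu$. By partial fractions, what remains is
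\begin{equation}\label{rest}
C(X_1,X_2,X_3)+\av{[J]_+},\qquad J=\cyc\xi_1\xi_2w_3'+a'\xi_1\xi_2\xi_3 .
\end{equation}
Here $J=O(p^{m+2})$, so (\ref{rest}) contains no $s_k$ with $k>m+2$. This
proves (i).

In case (ii) put $e=\gamma^3\tau X_1(1)X_2(1)X_3(1)$. The $\mu$-derivative of
the first term of (\ref{rest}) is
\[
\big(\tau_{000}+3(m+2)\gamma\tau_{00}\big)X_1(1)X_2(1)X_3(1)
=(m+1)(m+2)(2m+3)\,e .
\]
The leading terms of $w_i$ and $\xi_i$ are $\tau_0X_i(1)p^{m+1}$ and
$\gamma X_i(1)p$. Hence the coefficient of $p^{m+2}$ in $J$ is
\[
\big(-3(m+1)^2+m(m+1)\big)e=-(m+1)(2m+3)\,e .
\]
Since $s_{m+2}=(m+2)\mu$, the two derivatives cancel.
\end{proof}

\subsection{A Bianchi identity}

We regard $Q(z)=Q(z,\cdot,\cdot)=\sum_lQ_lz^l$ as a polynomial in $z$ whose
coefficients are 2-forms. Similarly $B(z)=B(z,\cdot)$ is a 1-form. We expand
\[
b=B(z)/a(z)=-z\,dy/y+O(1)
\]
at $z=\infty$. In this subsection primes denote $\partial/\partial z$, and $d$
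acts on the moments only, unless stated otherwise.

\begin{prop}\label{bianchi}
(i) If $Q\ne0$, then
\begin{equation}\label{dQ}
dQ(z)=b\wedge Q'(z)+3b'\wedge Q(z)+O\big(z^{\max(n-m,1)}\big).
\end{equation}
(ii) If $n\le3m$, then $[L,L_y]=0$. If $m\ge2$ and $n<3m$, then also
$[L,L_\rho]=0$.
\end{prop}

\begin{proof}
Adjoin to a reduction one more field $z$, with $z_t=\partial_x\varphi(z)$. By
(\ref{DT}), the $u_i$-component of the Haantjes tensor of any reduction is
$Q(u_i)$. Letting one weight tend to zero, we see that the $z$-component of the
tensor of the extended system is $Q(z)$.

The extended operator sends $dz$ to $a(z)dz+B(z)$. Therefore
\[
\omega=dz+\Xi,\qquad \Xi=\sum_{j\ge0}a(z)^{-j}L^jb=O(z),
\]
is a left eigenvector with eigenvalue $a(z)$. On a reduction the series
converges for large $z$. The full differential of $\omega$ is
$R+\omega\wedge\Xi'$, where $R=d\Xi-\Xi\wedge\Xi'$. Differentiating once more,
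modulo $\omega$, we get
\begin{equation}\label{dR}
dR=\Xi\wedge R'-\Xi'\wedge R .
\end{equation}

Compute the Haantjes tensor from the operator $\tilde V=V-a(z)$, for which
$\omega\circ\tilde V=0$. This gives
\[
\omega(H(X,Y))=\omega([\tilde V^2X,\tilde V^2Y])=-R(\tilde V^2X,\tilde V^2Y).
\]
The left side is $Q(z)+O(z)$. The right side is $-a^4R$, acted on by an
operator of the form $1+O(z^{-m})$. Hence
\begin{equation}\label{QR}
a^4R=-Q(z)+O\big(z^{\max(n-m,1)}\big).
\end{equation}

Put $\tilde R=a^4R$. Since $da=B'(z)$, equation (\ref{dR}) becomes
\[
d\tilde R=\Xi\wedge\tilde R'
+\Big(4\,\frac{B'(z)-a'\Xi}{a}-\Xi'\Big)\wedge\tilde R .
\]
Here $\Xi=b+O(z^{1-m})$ and $(B'(z)-a'b)/a=b'$. Together with (\ref{QR}) this
proves (i).

For (ii), note that $db=b\wedge b'$, because $dz+b$ is a multiple of the full
differential of $\varphi(z)$. Substituting $\Xi=b+Lb/a+O(z^{1-2m})$ in $R$, we
find
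\[
aR=d(Lb)-b\wedge(Lb)'+O(z^{1-m}).
\]
With $\zeta=(z-\rho)/y$ we have $\varphi(z)=\zeta^{m+1}+O(z^{m-1})$. It follows
that $b=-\zeta\,dy-d\rho+O(z^{-1})$ and $d\zeta-\zeta'b=O(z^{-1})$. Thus
\[
aR=-\zeta\,d(L\,dy)-d(L\,d\rho)+O(z^{-1})+O(z^{1-m}).
\]
By (\ref{QR}), $aR=O(z^{\max(n,1)-3m})$. Now (ii) follows from (\ref{comm}).
\end{proof}

The functions $y$ and $\rho$ play the part of the first canonical densities in
the symmetry approach to integrability \cite{mss}.

\section{Sufficiency of a single row}\label{rows}

This section contains the proof of Theorem~\ref{main}. We begin with parts (b)
and (c), which need only Proposition~\ref{bianchi}.

\subsection{The higher rows}

Part (b) is the case $\psi=p^i$ of the following statement.

\begin{prop}\label{higher}
Let $\psi\in\PP$ have degree $i\ge2$ and coefficients depending only on
$A^0,\dots,A^{i-1}$. If the contraction of $Q$ with $\hat\psi$ vanishes, then
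$Q=0$.
\end{prop}

\begin{proof}
Suppose $Q\ne0$. The coefficient of $z^n$ in (\ref{dQ}) gives
$dQ_n=-(n+3)y^{-1}dy\wedge Q_n$. So $\Omega=y^{n+3}Q_n$ is a nonzero closed
2-form. Let $e\ge1$ be the largest index with $\iota_{\partial_e}\Omega\ne0$.
Being closed, $\Omega$ does not depend on any $A^k$ with $k>e$. By hypothesis
\[
\sum_{k\le e}\av{\psi p^k}\,\iota_{\partial_k}\Omega=0 .
\]
The moment $A^{i+e-1}$ occurs in $\av{\psi p^e}$ and nowhere else in this
equation. Hence $\iota_{\partial_e}\Omega=0$, a contradiction.
\end{proof}

For part (c), we compute from (\ref{L}) that
\[
\iota_{\partial_{2m+1}}d(L\,dy)=(m+1)\big(y_{m+1}\,d\tau-\tau\,dy_{m+1}\big).
\]
So Proposition~\ref{bianchi}(ii) gives
\begin{equation}\label{nec}
H=0\quad\Longrightarrow\quad y_{m+1}/\tau\ \text{ is constant}.
\end{equation}
For $N=3$ this condition contains (\ref{fm}), which justifies
Remark~\ref{counter}.

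For any $N\ge3$ take $h=A^0\nu_{N-1}^2$. By Remark~\ref{explicit}, $F=\Pi=0$,
so $H^0=H^1=0$. On the other hand, $\tau$ is affine in $A^{m+1}$ with
$\tau_{m+1}\ne0$. Hence $y_{m+1}/\tau$, which is a constant multiple of
$\tau_{m+1}\tau^{-2-1/(m+1)}$, is not constant. Thus $H\ne0$.

\subsection{Three lemmas}

Let $\theta_0$ be one of the polynomials $1$, $p$. Put $\theta_j=L^j\theta_0$
and $\delta_j=\deg\theta_j$. In this subsection we assume that
\begin{equation}\label{hyp}
\text{the contraction of $Q$ with $\hat\theta_0$ vanishes,}\qquad
\delta_1\ge1,\qquad \delta_2\ge2 .
\end{equation}
The degrees $\delta_j$ are then unbounded. Moreover $\delta_2=\delta_1+m$ if
$\delta_1\ge2$, and $\delta_2\le m+1$ if $\delta_1=1$.

We say that an operator $K$ on $\PP$ has \emph{symbol} $\sigma\in\PP$ if the
degree of $K\psi-\sigma\psi$ is bounded independently of $\psi$. Symbols
multiply under composition, and $L_U$ has symbol $\partial_p(dU)$.

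\begin{lem}\label{symbol}
If $K$ has symbol $\sigma$, commutes with $L$ and annihilates $\theta_0$, then
$\sigma=0$.
\end{lem}

\begin{proof}
We have $K\theta_j=0$ for all $j$, so $\sigma\theta_j$ has bounded degree.
\end{proof}

\begin{lem}\label{bound}
$n\le3m+2-\delta_2$.
\end{lem}

\begin{proof}
The hypothesis on $Q$ says that
\begin{equation}\label{rel}
\sum_{i\le n}\av{\theta_0x_i}\,\bar Q_{ikl}=0\qquad\text{for all }k,l .
\end{equation}
Since $L$ is symmetric, $\av{\theta_0x_{jm+e}}=\av{\theta_jx_e}$ for
$2\le e\le m+1$. The coefficients of $\theta_0$ and $\theta_1$ involve $s_k$
only for $k\le m+2$. Those of $\theta_2$ involve $s_k$ only for
$k\le m+1+\delta_1$.

Suppose $n>3m+2-\delta_2$. As $\delta_2\le2m+1$ and $n\le3m+1$, we can write
$n=jm+e$ with $j\in\{1,2\}$ and $2\le e\le m+1$. If $j=1$, then
$\delta_2>m+1$, so $\delta_2=\delta_1+m$ and $e+\delta_1\ge m+3$. If $j=2$,
then $e+\delta_2\ge m+3$, and also $e+\delta_2>m+1+\delta_1$.

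In both cases $s_{e+\delta_j}$ occurs in $\av{\theta_0x_n}$ and in no
$\av{\theta_0x_i}$ with $i<n$. By Proposition~\ref{extra}(i) it does not occur
in $\bar Q$. So (\ref{rel}) gives $\bar Q_{nkl}=0$ for all $k,l$, which
contradicts the definition of $n$.
\end{proof}

\begin{lem}\label{small}
If $\delta_1\ge m$ and $n\le m+1$, then $Q=0$.
\end{lem}

\begin{proof}
Suppose $Q\ne0$, and put $\kappa(z)=\theta_1(z)/a(z)$. By (\ref{L}),
$b(\hat\theta_0)=\kappa(z)-\theta_0(z)$. Contract (\ref{dQ}) with
$\hat\theta_0$, and let $\mathcal L$ be the Lie derivative along this field.
Cartan's formula gives
\begin{equation}\label{S}
S(z):=\mathcal LQ(z)+(\theta_0Q)'(z)+2\theta_0'Q(z)
=\kappa Q'(z)+3\kappa'Q(z)+O(z).
\end{equation}
On 1-forms with constant coefficients, $\mathcal L$ acts by
$\psi\mapsto(\theta_0\psi)'$. Also $\theta_0'$ is a constant. So $S$ arises from
$Q$ by an operation that treats the three variables alike, and $S$ is totally
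skew.

Let $K$ be the matrix of the map $\psi\mapsto\kappa\psi'+3\kappa'\psi$ in the
basis $z^2,\dots,z^n$, all lower powers being discarded. Fix $k$, and consider
the skew matrices $\mathbf Q=(Q_{ijk})$ and $\mathbf S=(S_{ijk})$ with
$2\le i,j\le n$. Equation (\ref{S}) says that $\mathbf S=K\mathbf Q$.
Transposing, we obtain
\[
K\mathbf Q=\mathbf QK^{T}.
\]

If $\delta_1=m+1$, then $\kappa=\kappa_1z+\cdots$ with $\kappa_1\ne0$, and $K$
is triangular with the distinct diagonal entries $(i+3)\kappa_1$. If
$\delta_1=m$, then $\kappa=\kappa_0+O(z^{-1})$ with $\kappa_0\ne0$. In that
case $Kz^i=i\kappa_0z^{i-1}+\cdots$, and $K$ is nilpotent with a single Jordan
block. In both cases $K^T$ has a cyclic vector $\eta$. In the basis
$(K^T)^i\eta$ the bilinear form $\mathbf Q$ has entries
$\eta^TK^{i+j}\mathbf Q\,\eta$, so it is symmetric (this is the argument of
\cite{taza}). Being also skew, $\mathbf Q$ is zero.

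Thus $Q_{njk}=0$ unless $j,k\le1$, and $Q_n$ is a nonzero multiple of
$dA^0\wedge dA^1$. The contraction of this form with $D$, or with $E$, is not
identically zero. This contradicts (\ref{hyp}).
\end{proof}

\subsection{The first row}

We now prove part (a), so $c=0$. If $h$ is exceptional, then $A^0$ belongs to a
closed system of at most two equations. The row $H^0$ is a row of the Haantjes
tensor of that system, and therefore vanishes.

Conversely, let $H^0=0$, with $h$ not exceptional. Take $\theta_0=1$. Then
$\theta_1=dF$, so $\delta_1\ge1$. If $\delta_1=1$, then
\[
\theta_2=F_0\,dF+F_1\,d\Pi,\qquad F_1\ne0,
\]
and $\delta_2=\deg d\Pi\ge2$. Hence (\ref{hyp}) holds. Lemma~\ref{bound} gives
$n\le3m$, and so $[L,L_y]=0$.

The coefficients of $p^{m+1}$ and $p^m$ in $\theta_1$ are $D\tau$ and
$(m+1)\tau+Dh_m$. Therefore
\begin{equation}\label{Dy}
\delta_1\le m\iff Dy=0,\qquad\quad
\delta_1<m\iff Dy=0\ \text{ and }\ D\rho=1 .
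\end{equation}
If $\delta_1\le m$, then $L_y1=0$ by (\ref{low}), and Lemma~\ref{symbol} shows
that $y$ depends on $A^0$ alone. Then $0=d(L\,dy)=y_{00}\,dA^0\wedge dF$, so
\begin{equation}\label{ylin}
y=\alpha+\beta A^0\qquad\text{whenever }\delta_1\le m .
\end{equation}
There are four cases. We show that $Q=0$ in the first two, and that the last
two cannot occur.

\medskip\noindent\emph{Case 1: $\delta_1=m+1$.} Here $\delta_2=2m+1$, so
$n\le m+1$ by Lemma~\ref{bound}. Lemma~\ref{small} gives $Q=0$.

\medskip\noindent\emph{Case 2: $\delta_1=m$.} Here $\delta_2=2m$, also when
$m=1$, so $n\le m+2$. By Lemma~\ref{small} we need only exclude $n=m+2$.

Use the basis of Proposition~\ref{extra}(ii), and differentiate (\ref{rel})
with respect to $A^{m+1}$. This moment does not occur in $\bar Q$ or in
$\theta_1=dF$. Since $\av1=0$, it does not occur in $\av{x_i}=s_i$ for
$i\le m+1$. So $\bar Q_{m+2,k,l}=0$ for all $k,l$, provided that
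$\av{x_{m+2}}=\av{\theta_1x_2}$ does depend on $A^{m+1}$.

For $m\ge2$ we have $x_2=p^2$, and the derivative is $(m+2)F_m\ne0$. For $m=1$
we have $x_2=p^2-3\gamma A^2$, and the derivative is $3F_1(1-\gamma A^0)$. This
is nonzero because $\Pi_2=2\tau(1-\gamma A^0)$ and $\deg d\Pi=2$.

\medskip\noindent\emph{Case 3: $\delta_1<m$ and $\delta_2\ge3$.} Now $m\ge2$ and
$n<3m$, so $[L,L_\rho]=0$. By (\ref{Dy}), $L_\rho1=d(D\rho)=0$.
Lemma~\ref{symbol} shows that $\rho$ depends on $A^0$ alone. Then $D\rho=0$,
contradicting (\ref{Dy}).

\medskip\noindent\emph{Case 4: $\delta_1<m$ and $\delta_2=2$.} Now $m\ge2$,
$F=F(A^0,A^1)$ and $\Pi=\Pi(A^0,A^1,A^2)$, with $F_1\Pi_2\ne0$.

Let $T_\psi\chi$ be the 1-form $T(\hat\psi,\hat\chi,\cdot)$. By (\ref{T}) this
defines an operator $T_\psi$ on $\PP$ with symbol
\[
\sigma_\psi=a'\psi+\hat\psi a ,
\]
where the vector field acts on the coefficients of $a$. We have
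$T_\psi\chi=T_\chi\psi$. Differentiating $F=Dh$ and $\Pi=Eh-h$ twice in flat
coordinates gives $T_1=L_F$ and $T_p=L_\Pi-L$. By (\ref{DT}), the condition
$H^0=0$ says that
\[
M=T_{\theta_2}-LT_{\theta_1}-T_{\theta_1}L+LT_1L
\]
commutes with $L$.

Using $T_\psi\chi=T_\chi\psi$ and $\theta_1=F_0+F_1p$, we get
\[
M1=T_1\theta_2-T_{\theta_1}\theta_1
=L_F\theta_2-F_0L_F\theta_1-F_1(L_\Pi\theta_1-\theta_2).
\]
The operator $L_F$ preserves $\PP_2$, and $L_\Pi$ maps $\PP_1$ into $\PP_2$. So
$M1$ lies in $\PP_2$, which is spanned by $\theta_0,\theta_1,\theta_2$. Thus $M$
minus a suitable quadratic polynomial in $L$ annihilates $1$. By
Lemma~\ref{symbol}, the symbol
$\sigma_{\theta_2}-2a\sigma_{\theta_1}+a^2\sigma_1$ of $M$ lies in the span of
$1,a,a^2$.

Now $\sigma_1=F_1$, $\sigma_p=2\Pi_2p+\Pi_1-a$, and
$\theta_2\equiv F_1\Pi_2p^2$ modulo $\PP_1$. Dividing by $F_1\Pi_2$, we find
\begin{equation}\label{res}
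p^2a'-4pa+Ya\in\operatorname{span}(1,p,a,a^2),\qquad
Y=\sum_k(k+2)A^{k+1}\partial_k .
\end{equation}
The left side has degree at most $m+1<2m$, so $a^2$ does not appear. The
coefficient of $p^{m+1}$ is $(m-4)(m+1)\tau$, which forces $m=4$.

Let $\chi$ be the coefficient of $a$ on the right of (\ref{res}). Comparing the
coefficients of $p^4$, $p^3$ and $p^2$ gives
\[
5\chi h_5=5Yh_5-4h_4,\qquad 6h_3=4Yh_4-4\chi h_4,\qquad
6h_2=3Yh_3-3\chi h_3 .
\]
By (\ref{ylin}), $h_5$ depends on $A^0$ alone. Let $A^e$ be the highest moment
occurring in $h_4$. Then $e\ge1$, because $Dh_4=-5h_5\ne0$. The first equation
shows that $\chi$ contains no moment higher than $A^e$. The other two show that
the highest moments in $h_3$ and $h_2$ are $A^{e+1}$ and $A^{e+2}$, with
\[
3h_{3,e+1}=2(e+2)h_{4,e}\ne0,\qquad 2h_{2,e+2}=(e+3)h_{3,e+1}\ne0 .
\]
Since $h_{2,k}=0$ for $k\ge5$, we have $e\le2$. If $e=1$, then
$h_{23}=2h_{32}\ne0$. If $e=2$, then $h_{24}=\frac{20}3h_{42}\ne0$. Both
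contradict the equality of mixed derivatives.

This completes the proof of Theorem~\ref{main}. \qed

\begin{rmk}
Cases 3 and 4 give a non-existence result. If $N\ge4$, $h$ is not exceptional,
and $F$ is independent of $A^{N-2}$ and $A^{N-1}$, then $H^0\ne0$. In
particular, consider chains which share the continuity equation $A^0_t=A^1_x$
with the Benney chain, and whose momentum flux involves a moment beyond $A^1$.
Such a chain can have zero Haantjes tensor only if $N=3$.
\end{rmk}

\section{The second Hamiltonian structure}\label{second}

In this section the moments of the Benney chain are called $W^k$, and
$\ell(p)=p+\sum_{k\ge0}W^kp^{-k-1}$. The second Hamiltonian structure
\cite{ku84} is the Dubrovin--Novikov bracket whose metric has the generating
function
\begin{equation}\label{G2}
\sum_{j,k}G_2^{jk}p^{-j-1}q^{-k-1}
=\ell'(p)\ell'(q)+\frac{\ell'(p)\ell(q)-\ell(p)\ell'(q)}{p-q}.
\end{equation}
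Expanding in the region $|q|\gg|p|$ gives the components listed in
\cite[Section 4.2]{gr}.

\begin{thm}\label{thm2}
Let $m\ge1$, and let $h(W^0,\dots,W^m)$ be analytic on a connected open set,
with $\partial h/\partial W^m\not\equiv0$. Let $H$ be the Haantjes tensor of the
chain generated by $h$ and the second bracket, in the coordinates $W^k$.
\begin{itemize}
\item[(a)] $H^0\equiv0$ if and only if $H\equiv0$ or the function
$\sum_k(k+2)W^k\,\partial h/\partial W^k-h$ depends on $W^0$ alone.
\item[(b)] For each fixed $i\ge1$, $H^i\equiv0$ if and only if $H\equiv0$.
\end{itemize}
\end{thm}

\begin{proof}
We use the dispersionless form of the Miura transformation of Kupershmidt and
Wilson \cite{kuwi}. Take $c=1$. On the hyperplane $A^0=0$, define a triangular
change of variables by
\[
\log\frac{\ell(p)}p=-\sum_{k\ge1}A^kp^{-k-1},\qquad\text{so that}\qquad
W^k=-A^{k+1}+\cdots .
\]
Let $\Lambda=\log\ell$. With $u$ as the variable in $\PP$, we have
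$\Lambda'(p)=\av{(p-u)^{-1}}$, and $d\Lambda(p)$ is the series $-(p-u)^{-1}$.
The metric induced on the hyperplane is $\av{\psi\chi}-\av\psi\av\chi$. Its
value on $d\Lambda(p)$, $d\Lambda(q)$ is
\[
-\frac{\Lambda'(p)-\Lambda'(q)}{p-q}-\Lambda'(p)\Lambda'(q).
\]
Multiplied by $\ell(p)\ell(q)$, this is minus (\ref{G2}). So, up to a sign
which does not affect $H$, the second bracket is that of the hyperplane
$\sum\varepsilon_iu_i=0$ in the reductions with $c=1$.

Extend $h$ and the $W^k$ off the hyperplane so as to be constant along $D$, the
generator of the translations $u_i\mapsto u_i+t$. Then $h$ becomes a density of
$A^0,\dots,A^{m+1}$ with $\tau\ne0$. Each $W^k$ becomes $-A^{k+1}$ plus a
polynomial in $A^0,\dots,A^k$; in particular $W^0=\frac12(A^0)^2-A^1$.

Each reduction is the orthogonal product of the line along $D$ and the
hyperplane, and $h$ depends on the second factor only. By (\ref{DT}), the
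contraction of $Q$ with $D$ vanishes, and $H=0$ if and only if $Q=0$. In the
same way, $H^i=0$ if and only if the contraction of $Q$ with $\widehat{dW^i}$
vanishes. For $i\ge1$ the form $dW^i$ satisfies the hypothesis of
Proposition~\ref{higher}. This proves (b).

On the hyperplane, $E=\sum(k+2)W^k\partial/\partial W^k$. So the function in
(a) is the restriction of $\Pi=Eh-h$, which up to sign is the flux of $W^0$. If
it depends on $W^0$ alone, the first equation is closed and $H^0=0$.

Suppose that it does not, and that $H^0=0$. Since $dW^0=A^0-p$, the contraction
of $Q$ with $E$ vanishes. Take $\theta_0=p$, so that $\theta_1=d\Pi$. We have
$D\Pi=E(Dh)=0$. If $\Pi$ were a function of $A^0,A^1$, it would therefore be a
function of $W^0$. Hence $\delta_1\ge2$, and (\ref{hyp}) holds. As before,
$n\le3m$ and $[L,L_y]=0$.

The coefficient of $p^{m+1}$ in $\theta_1$ is $(m+1)\tau+E\tau$. If it were
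zero, we would have $Ey=y$ and $L_yp=0$. By Lemma~\ref{symbol}, $y$ would then
depend on $A^0$ alone. But $L1=0$ gives $Dy=0$, and $DA^0=1$, so $y$ would be a
nonzero constant. This is incompatible with $Ey=y$. Thus $\delta_1=m+1$.
Lemma~\ref{bound} gives $n\le m+1$, and Lemma~\ref{small} gives $Q=0$.
\end{proof}

The exception in (a) is again needed. The density $h=(W^1)^2|W^0|^{-5/2}$ has
$\Pi=0$, but it violates (\ref{nec}).

\section{Conclusions and open questions}

For both Hamiltonian structures of the Benney chain, and for densities of every
finite order, we have determined exactly when the vanishing of the first row of
the Haantjes tensor forces the whole tensor to vanish. It does so unless the
first variable belongs to a closed system of at most two equations. The proof
rests on the skew-symmetry of the Haantjes polynomial, its independence of the
extra moments in a basis adapted to $L$, and the Bianchi identity (\ref{dQ}).

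Two questions are not settled here. For the Kupershmidt--Manin bracket, the row
$H^1$ is insufficient by Theorem~\ref{main}(c), but we have not determined all
its exceptions. Also, we have not solved the equations $Q=0$ for $N>3$. It is
natural to ask whether their non-exceptional solutions all belong to the
hierarchies of the chains found in \cite{fema} and \cite{fkmp}, up to changes
of variables.

\end{document}
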